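\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bB}{\mathbb{B}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bP}{\mathbb{P}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}\newcommand{\eps}{\varepsilon}
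\DeclareMathOperator{\dist}{dist}

\title{The exact differentiability of SDEs with monotone drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many Malliavin derivatives monotonicity of the drift gives to the solution of $dX=b(X)\,dt+dW$. In dimension one the answer is $3/2$. For every non-increasing $b$ the solution lies in $\bD^{\alpha,2}$ for all $\alpha<3/2$, and the endpoint fails for a generic smooth drift. In every higher dimension the answer is one. There are real-analytic convex potentials whose Langevin diffusion has no regularity beyond its first derivative, and in the plane this is the generic case.

The reason is that the first derivative is unstable. When convex polygons approach a smooth convex domain, the reflected diffusions converge but their Jacobians converge only in law. In the limit, the curvature accumulated along the path is passed through an independent stable subordinator of index $1/2$.
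\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

We consider the Stochastic Differential Equation (SDE)
\begin{equation}\label{eq:SDE}
X_t(x)=x+\int_0^t b(X_s(x))\,ds+W_t
\end{equation}
in $\bR^d$, with a drift that is monotone: $\langle b(x)-b(y),x-y\rangle\le0$. Nothing is assumed about the growth of $b$ or of its derivatives. The main example is the Langevin equation, where $b=-\nabla U$ with $U$ convex. Diffusions reflected in a convex domain are limits of such equations.

Imkeller, dos Reis and Salkeld \cite{IdRS19} proved that, for a continuously differentiable drift, monotonicity is enough for one derivative, in the Malliavin sense and in the initial condition. Their theorem also covers one-sided Lipschitz drifts, multiplicative noise and random coefficients. Many uses of Malliavin calculus need more than this: either further derivatives, or convergence of the first one when the equation is approximated. Higher derivatives are available when the derivatives of $b$ are bounded or grow polynomially, see \cite{Nua06,BN16,Cer01,TZ13}. We know of no result beyond first order, positive or negative, for the whole monotone class. The loss of regularity found in \cite{HHJ15} occurs for drifts that are not monotone. We address both questions here.

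\emph{Malliavin differentiability.} The smoothness that monotonicity guarantees depends on the dimension. If $d=1$, then $X_t\in\bD^{\alpha,2}$ for every $\alpha<3/2$, however irregular $b$ is and however fast it grows (Theorem \ref{thm:1d}). The bound involves $b$ only through its value at the starting point, and the exponent is sharp. If $d\ge2$, nothing can be added to the first derivative (Theorem \ref{thm:generic}). For a Baire generic smooth convex potential on $\bR^2$, the solution lies in no space $\bD^{\alpha,p}$ with $\alpha>1$, at any positive time and from any starting point. No prescribed gain holds, however small, and the same is true of real-analytic potentials. The order of differentiability obtained in \cite{IdRS19} is therefore optimal, even for analytic drifts and additive nondegenerate noise.

\emph{Parametric differentiability.} The result for $d\ge2$ rests on a limit theorem. Let $G\subset\bR^2$ be a smooth convex domain, and let $G_n$ be any convex polygons converging to it. The diffusions reflected in $G_n$ converge to the one reflected in $G$. Their Jacobians $J^n_t$ do not converge to its Jacobian $J_t$. We prove (Theorem \ref{thm:paradox}) that, in law and jointly with $W$,
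\begin{equation}\label{eq:intro}
J^n_t\ \longrightarrow\ \exp\Big(\cK_t-\frac{\cK_t^2}{2\mathsf N^2}\Big)J_t .
\end{equation}
Here $\cK_t$ is the curvature of $\partial G$ integrated against the boundary local time, and $\mathsf N$ is a standard normal variable \emph{independent of $W$}. The limit does not depend on the choice of polygons. Its conditional mean given $W$ is $J_t$, as closability of the derivative requires, but its variance is strictly larger. The weak convergence of derivatives provided by the usual approximation argument \cite[Lemma 1.2.3]{Nua06} thus cannot in general be upgraded.

\emph{Related work.} The Jacobian of a reflected diffusion is known in polyhedra \cite{DZ05,And09,LR19} and in smooth domains \cite{Bur09,And11}. Formula \eqref{eq:intro} shows that the first theory does not converge to the second. By contrast, mollifying a bounded drift whose derivative is a Kato measure does give convergent Jacobians \cite{AP14}.

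The deterministic ancestor of \eqref{eq:intro} is Babu\v ska's paradox for polygonal plates \cite{Bab63,MN87}, which also occurs for the Lam\'e system \cite{NO97}. The additional boundary term in our proof is a ``strange term'' in the sense of \cite{CM82}. Sauzedde \cite{Sau21} found a related effect, in which the holonomy of planar Brownian motion around many small punctures has a Cauchy limit. In dimension one, the exponent $3/2$ reflects the half derivative possessed by local times \cite{NV92,ARZ00}, through which the Jacobian can be expressed \cite{AP12}. What is new there is that the estimate survives arbitrarily steep drifts.

\emph{Technical results and scope.} The moments of order $p$ of the Jacobian solve a heat equation for $p$-tensors that are tangent to the boundary. The boundary term of this equation is $p\kappa$ on a domain with curvature $\kappa$, and zero on a polygon. Proposition \ref{prop:mosco}, the core of the paper, shows that polygons produce the term $\sqrt p\,\kappa$ in the limit. The function $\sqrt p$ is the Laplace exponent of the stable law in \eqref{eq:intro}. We treat additive noise only. The limit theorem is planar, and for $d\ge3$ we obtain the existence of irregular examples but not their genericity.

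\medskip
Section \ref{sec:prelim} fixes notation and collects elementary facts. Section \ref{sec:mall} states the two results on Malliavin smoothness and proves the first. Section \ref{sec:param} is devoted to \eqref{eq:intro}, which is applied in Section \ref{sec:app} to prove the second. An approximation lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\|\cdot\|$ for the $L^2$ norm on the space at hand. The Jacobian matrix of $b$ is $\nabla b=(\partial_jb_i)_{ij}$. Constants $C,c>0$ may change from line to line. A subset of a Baire space is \emph{residual} if it contains a countable intersection of dense open sets.

\subsection{Malliavin calculus}

Let $H$ be the Cameron--Martin space, $D$ the Malliavin derivative, and $\pi_k$ the projection on the $k$-th Wiener chaos. The norm of $\bD^{\alpha,2}$ is given by $\|F\|_{\alpha,2}^2=\sum_k(1+k)^\alpha\|\pi_kF\|^2$. For the spaces $\bD^{\alpha,p}$ see \cite{Nua06}. A \emph{weight} is a sequence $w_k>0$ tending to infinity. We set
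\[
\cN_w(F)=\sum_{k\ge1}k\,w_k\,\|\pi_kF\|^2\in[0,\infty].
\]
Finiteness of $\cN_w(F)$ means that $F$ is smoother than $\bD^{1,2}$ by the amount $w$. We use three facts.
\begin{enumerate}[(M1)]
\item $\cN_w$ and $\|\cdot\|_{\alpha,2}$ are lower semicontinuous under weak convergence in $L^2$.
\item If $F_n\to F$ in $L^2$ and $\sup_n\cN_w(F_n)<\infty$, then $F_n\to F$ in $\bD^{1,2}$.
\item If $F\in\bD^{1,2}$ and $h\in H$, then $\eps^{-1}(F(W+\eps h)-F(W))\to D_hF$ in probability as $\eps\to0$.
\end{enumerate}
The first two are immediate from the chaos expansion, and the third is in \cite{Sug85}.

We measure fractional smoothness by resampling the noise, as in \cite{GZ24}. For $\theta>0$ let $W'=e^{-\theta}W+\sqrt{1-e^{-2\theta}}\,B$, where $B$ is an independent copy of $W$. For $F\in\bD^{1,2}$, Mehler's formula gives
\begin{equation}\label{eq:omega}
\omega_F(\theta):=\bE\|DF(W)-DF(W')\|_H^2=2\sum_{k\ge1}k\big(1-e^{-(k-1)\theta}\big)\|\pi_kF\|^2 .
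\end{equation}

\subsection{SDEs with reflection}

Let $G\subset\bR^d$ be bounded, open and convex, and let $b$ be smooth with compact support. The reflected equation is
\begin{equation}\label{eq:RSDE}
X_t(x)=x+\int_0^tb(X_s(x))\,ds+W_t+\int_0^t\nu(X_s(x))\,dL_s ,\qquad X_t(x)\in\overline G .
\end{equation}
Here $\nu$ is an inward unit normal, and the local time $L$ increases only when $X$ is on $\partial G$. The equation has a unique solution for every continuous path $W$ \cite{Tan79}. Convexity and It\^o's formula give
\begin{equation}\label{eq:lip}
|X_t(x)-X_t(y)|\le e^{Ct}|x-y|,\qquad \bE\sup_{s\le t}|X_s(x)-x|^2\le Ct\quad(t\le1),
\end{equation}
with $C$ depending only on $b$ and $d$. We write $X_{s,t}$ for the flow started at time $s$, and $\xi_t(x)$ for the solution without reflection.

\begin{lemma}\label{lem:split}
Let $x\in G$ and $t>0$. Almost surely, $X_t(\cdot)$ is differentiable at $x$. For $0<\delta<t$, on the event that $\xi(x)$ stays in $G$ during $[0,\delta]$, the Jacobian $J_t(x)=\nabla X_t(x)$ satisfies
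\begin{equation}\label{eq:split}
J_t(x)=\nabla X_{\delta,t}\big(\xi_\delta(x)\big)\,\nabla\xi_\delta(x).
\end{equation}
\end{lemma}

\begin{proof}
On this event $X_t=X_{\delta,t}\circ\xi_\delta$ near $x$, and $\xi_\delta$ is a diffeomorphism. The point $\xi_\delta(x)$ has a density and is independent of the Lipschitz map $X_{\delta,t}$. By the theorems of Rademacher and Fubini, that map is a.s.\ differentiable at $\xi_\delta(x)$. As $\delta\downarrow0$ the events exhaust the probability space.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
Let $x_n\to x\in G$ and $t_n\to t$.
\begin{enumerate}[(i)]
\item If convex domains $G_n$ tend to $G$ in the Hausdorff distance, the corresponding solutions of \eqref{eq:RSDE} satisfy $X^n_{t_n}(x_n)\to X_t(x)$ in $L^2$.
\item Let $G=\bigcap_j\{l_j<0\}$ be a polytope, with $l_j$ affine, and put $V_n=\sum_je^{nl_j}$. Let $U$ be smooth and convex, and let $b=-\nabla U$ on $\overline G$. Then the solutions of \eqref{eq:SDE} with drift $-\nabla(U+V_n)$ satisfy $X^n_{t_n}(x_n)\to X_t(x)$ almost surely and weakly in $L^2$.
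\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}.

\section{Malliavin smoothness of SDEs with monotone drift}\label{sec:mall}

\subsection{Main results}

For smooth monotone $b$, the solution of \eqref{eq:SDE} is Malliavin differentiable, and $t\mapsto D_sX_t$ solves the linearized equation \cite{IdRS19}. In particular $|D_sX_t|\le\sqrt d$. If $d=1$ and $b$ is merely non-increasing, there is still a unique strong solution \cite{Zvo74}.

\begin{theorem}[Dimension one]\label{thm:1d}
Let $b:\bR\to\bR$ be non-increasing, and let $x\in\bR$, $t>0$ and $\alpha<3/2$. Then $X_t(x)\in\bD^{\alpha,2}$, and $\|X_t(x)-x\|_{\alpha,2}$ is bounded by a constant depending only on $\alpha$, $t$ and $|b(x)|$.
\end{theorem}

Let $\cU_d$ be either of the following two Baire spaces:
\begin{itemize}
\item the $C^\infty$ convex functions on $\bR^d$, with locally uniform convergence of all derivatives;
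\item the convex functions on $\bR^d$ that extend to entire functions, with locally uniform convergence on $\bC^d$.
\end{itemize}
For $U\in\cU_d$ let $X^U$ solve \eqref{eq:SDE} with $b=-\nabla U$.

\begin{theorem}[Optimality]\label{thm:generic}
Let $w$ be any weight.
\begin{enumerate}[(i)]
\item For a residual set of $U\in\cU_1$, we have $X^U_t(x)\notin\bD^{3/2,2}$ for all $x\in\bR$ and $t>0$.
\item For a residual set of $U\in\cU_2$, we have $\cN_w(X^U_t(x))=\infty$ for all $x\in\bR^2$ and $t>0$. Potentials with this property exist in $\cU_d$ for every $d\ge2$.
\item For a residual set of bounded convex domains $G\subset\bR^2$, in the Hausdorff distance, reflected Brownian motion in $G$ satisfies $\cN_w(X_t(x))=\infty$ for all $x\in G$ and $t>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Exactly one derivative]\label{cor:one}
For every $d\ge2$ there is a real-analytic convex $U$ such that, for all $x$ and all $t>0$, the variable $X_t^U(x)$ has a bounded Malliavin derivative, but lies neither in $\bD^{2,1}$ nor in any $\bD^{\alpha,p}$ with $\alpha>1$ and $p>1$. For $d=2$ this holds for a residual set of $U\in\cU_2$.
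\end{corollary}

Theorem \ref{thm:generic} and its corollary are proved in Section \ref{sec:app}.

\begin{remark}[Strong convexity]
Those proofs only modify a potential by adding convex functions to it. They apply unchanged in the closed subset $\{\nabla^2U\ge I\}$ of $\cU_d$.
\end{remark}

\subsection{Overview of the methodology}

In dimension one, suppose that resampling moves the noise by $\eps$, and that the drift has size $M$ along the path. We show that $\log D_sX_t$ moves by about $\sqrt{\eps M}$. We also show that the paths which meet a drift of size $M$ contribute only about $1/M$ to $\bE D_sX_t$. Each dyadic value of $M$ therefore contributes about $\eps$ to \eqref{eq:omega}, which corresponds to half a derivative.

In higher dimensions we argue by contradiction. By (M2), a uniform gain of regularity would make the derivative a continuous function of the equation, and \eqref{eq:intro} says that it is not. Baire's theorem turns the failure of a uniform gain into failure for a single potential.

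\subsection{Proof of the first main result}

By translation we take $x=0$. It is enough to treat smooth $b$. Indeed, convolve $b$ with a smooth density supported in $[-\delta,\delta]$, and shift the result by at most $\delta$ to restore the value at $0$. The new drift lies between $b(\cdot+2\delta)$ and $b(\cdot-2\delta)$. Hence the two solutions differ by at most $2\delta$, and (M1) applies.

So let $b=-U'$ be smooth, and put
\[
J_{s,t}=D_sX_t=\exp\int_s^tb'(X_r)\,dr\in(0,1].
\]
Let $\tilde X,\tilde J$ be the same objects driven by $W'$. The process $(X-W)-(\tilde X-W')$ cannot increase while it exceeds $\sup|W-W'|$. This observation, and the same one applied to $X-W$, give
\begin{equation}\label{eq:comp}
\sup_{[0,t]}|X-\tilde X|\le2\sup_{[0,t]}|W-W'|,\qquad |X_r|\le|b(0)|\,r+2\sup_{[0,r]}|W| .
\end{equation}
Fix a small $\theta>0$, and set
\[
\eps=\sqrt\theta,\quad \ell=\log(1/\eps),\quad \eta=\eps\ell,\qquad
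\bar b(y)=\sup_{|z-y|\le\eta}|b(z)|,\qquad M_s=1\vee\sup_{r\in[s,t]}\bar b(X_r).
\]
By \eqref{eq:comp}, outside an event of probability $C\eps$ we have $|X-\tilde X|\le\eta$ and $|X|\le\ell$ on $[0,t]$. Constants in this subsection depend on $b$ only through $|b(0)|$.

\subsubsection*{Sensitivity of the derivative}

\begin{lemma}\label{lem:sens}
For each $s\le t$, outside an event of probability $C\ell\eps$,
\[
(J_{s,t}-\tilde J_{s,t})_+^2\le\eps^2+C\ell^2J_{s,t}\min(1,\eta M_s).
\]
\end{lemma}

\begin{proof}
We drop the indices $s,t$, and all integrals are over $[s,t]$. The claim is trivial if $J<\eps$ or $\eta M>1/16$, so we consider only the paths where neither holds. Any continuous local martingale $N$ started at $0$ satisfies
\begin{equation}\label{eq:expmart}
\bP\Big(|N_t|>\tfrac a2[N]_t+\ell/a\Big)\le2\eps\qquad(a>0).
\end{equation}
It\^o's formula for $U(X)$ gives
\begin{equation}\label{eq:logJ}
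-\log J=2\big[U(X_t)-U(X_s)\big]+2\int b(X)\,dW+2\int b(X)^2\,dr .
\end{equation}

Let $U_\eta$ and $b_\eta$ be the averages of $U$ and $b$ over $[y-\eta,y+\eta]$. Put $g=-b_\eta'\ge0$ and $I=\int g(X)\,dr$. Since $b$ is monotone, its oscillation on $[y-\eta,y+\eta]$ equals $2\eta g(y)$, and this is at most $2\bar b(y)$. Apply It\^o's formula to $U_\eta(X)$ and subtract \eqref{eq:logJ}:
\[
I=-\log J+2\big[(U_\eta-U)(X_\cdot)\big]_s^t+2N+2\int b\,(b_\eta-b)(X)\,dr,\qquad N=\int(b_\eta-b)(X)\,dW .
\]
We have $|U_\eta-U|\le\eta\bar b$ and $[N]\le4\eta MI$. Using \eqref{eq:expmart} with $a=1$, we obtain $I\le3\ell+4\eta M+8\eta MI$. Hence $I\le7\ell$.

Next subtract from \eqref{eq:logJ} the same identity for $\tilde X$. Since $|b(X)-b(\tilde X)|\le2\eta g(X)$,
\[
|\log J-\log\tilde J|\le4\eta M+8\eta MI+2|\tilde N|,\qquad \tilde N=\int b(X)\,dW-\int b(\tilde X)\,dW' .
\]
Moreover $[\tilde N]\le4\eta MI+2\theta tM^2\le C\ell\eta M$. Apply \eqref{eq:expmart} to $\tilde N$ for all powers of two $a\in[1,\eta^{-1/2}]$, of which there are at most $C\ell$. Choosing one within a factor two of $(\eta M)^{-1/2}$ gives $|\tilde N|\le C\ell\sqrt{\eta M}$. The lemma follows, because $(J-\tilde J)_+\le J\,|\log J-\log\tilde J|$.
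\end{proof}

\subsubsection*{The contribution of large drifts}

\begin{lemma}\label{lem:large}
For $p>1$ and $1<m\le1/\eta$,
\[
\int_0^t\bE\Big[J_{s,t};\ M_s\ge m,\ \sup_{[0,t]}|X|\le\ell\Big]ds\le C_p\,(\ell/m)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $u(y)=\int_0^\infty e^{-r}\,\bE X_r(y)\,dr$. Its derivative is $\Phi(y)=\int_0^\infty e^{-r}\,\bE_yJ_{0,r}\,dr\in[0,1]$, where $\bE_y$ refers to the solution started at $y$. Together with \eqref{eq:comp}, this gives $|u(y)-y|\le C(1+|y|)$. The resolvent equation $u-\frac12u''-bu'=y$ reads $(e^{-2U}\Phi)'=2e^{-2U}(u-y)$.

Suppose that $\bar b(y)\ge m$. After reflecting the line if necessary, we have $b\le m$ on $[y,\infty)$ and $b\le-m$ on $[y+\eta,\infty)$. Then $U(z)-U(y)\ge m(z-y)-2$ for $z\ge y$, so
\[
\Phi(y)=-2\int_y^\infty e^{-2(U(z)-U(y))}(u(z)-z)\,dz\le\frac{C(1+|y|)}m .
\]
Let $\tau$ be the first time that $\bar b(X)\ge m$, and put $F_r(y)=\bE_y[J_{0,r};\,\tau\le r,\,|X_\tau|\le\ell]\in[0,1]$. The strong Markov property at $\tau$ yields
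\begin{equation}\label{eq:Fr}
\int_0^tF_r(y)\,dr\le C\ell/m\qquad\text{for every }y .
\end{equation}

The quantity to be bounded is at most $\int_0^t\cP_sF_{t-s}(0)\,ds$, where $\cP$ is the semigroup of $X$. For a monotone drift and $0\le F\le1$, Wang's Harnack inequality \cite{Wan97} gives
\[
(\cP_sF(0))^p\le\exp\Big(\frac{p\,y^2}{2(p-1)s}\Big)\,\cP_sF(y).
\]
Let $\sigma\le s\le2\sigma\le t$. By \eqref{eq:comp}, $|X_{2\sigma-s}|\le C\sqrt\sigma$ with probability at least $1/2$. Taking $y=X_{2\sigma-s}$ and averaging, we get $(\cP_sF(0))^p\le C_p\cP_{2\sigma}F(0)$. H\"older's inequality and \eqref{eq:Fr} now give
\[
\int_\sigma^{2\sigma}\cP_sF_{t-s}(0)\,ds\le C_p\,\sigma^{1-1/p}(\ell/m)^{1/p}.
\]
Sum over $\sigma=2^{-j}t$, $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
The pair $(J,\tilde J)$ is exchangeable, so $\omega_{X_t}(\theta)=2\int_0^t\bE(J_{s,t}-\tilde J_{s,t})_+^2\,ds$. Write $\min(1,\eta M_s)=\eta+\eta\int_1^{1/\eta}\1_{\{M_s\ge m\}}\,dm$. The two lemmas give
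\[
\omega_{X_t}(\theta)\le C\ell\eps+C_p\,\ell^2\eta\Big(1+\int_1^{1/\eta}(\ell/m)^{1/p}\,dm\Big)\le C_p\,\ell^4\eps^{1/p}.
\]
As $p>1$ is arbitrary, $\omega_{X_t}(\theta)\le C_a\theta^a$ for every $a<1/2$. Taking $\theta=1/n$ in \eqref{eq:omega}, we find $\sum_{k>n}k\|\pi_kX_t\|^2\le C_an^{-a}$. Together with the bound on $\|X_t\|$ from \eqref{eq:comp}, this controls $\|X_t\|_{\alpha,2}$ for $\alpha<1+a$.
\end{proof}

\section{Parametric differentiability under polygonal approximation}\label{sec:param}

In this section $d=2$, and $b$ is smooth with compact support. It need not be monotone. On the boundary of a polygon or of a $C^\infty$ convex domain, $\tau$ is the unit tangent, $\sigma$ is arc length and $\kappa\ge0$ is the curvature, which is zero for a polygon. We put
\[
\cK_t=\int_0^t\kappa(X_s)\,dL_s .
\]

\subsection{The limit theorem}

\begin{theorem}\label{thm:paradox}
Let $G$ be a bounded convex domain with $C^\infty$ boundary, and let $G_n$ be convex polygons tending to $G$ in the Hausdorff distance. Fix $x\in G$ and $t>0$. Let $J^n_t$ and $J_t$ be the Jacobians at $x$ of the flows \eqref{eq:RSDE} in $G_n$ and in $G$. Let $\mathsf N$ be a standard normal variable independent of $W$, and set
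\[
\hat J_t=\exp\Big(\cK_t-\frac{\cK_t^2}{2\mathsf N^2}\Big)J_t .
\]
Then $J^n_t\to\hat J_t$ stably: $\bE[\zeta\,\varphi(J_t^n)]\to\bE[\zeta\,\varphi(\hat J_t)]$ for every bounded $W$-measurable $\zeta$ and every bounded continuous $\varphi$. Moreover,
\begin{equation}\label{eq:nontrivial}
\bP(\cK_t>0,\ J_t\ne0)>0 .
\end{equation}
\end{theorem}

Recall that $\bE\,e^{-a^2/(2\mathsf N^2)}=e^{-a}$ for $a\ge0$. Thus $\cK_t^2/(2\mathsf N^2)$ is distributed as a subordinator with Laplace exponent $\sqrt p$, evaluated at $\cK_t$. Since the $J^n_t$ are uniformly bounded, the theorem implies
\begin{equation}\label{eq:second}
\bE|J_t^n|^2\ \longrightarrow\ \bE\big[e^{(2-\sqrt2)\cK_t}|J_t|^2\big]\ >\ \bE|J_t|^2 .
\end{equation}
No subsequence of $J_t^n$ converges in probability, because $\hat J_t$ is not a function of $W$.

\subsection{Moments of the Jacobian}

Here $G$ is either a convex polygon or a bounded convex $C^\infty$ domain. Let $E_p=(\bR^2)^{\otimes p}$. For a matrix $A$, let $A_{(i)}$ denote its action on the $i$-th factor. Define
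\[
\cV_p(G)=\{T\in H^1(G;E_p):\ T\in\bR\,\tau^{\otimes p}\ \ \sigma\text{-a.e.\ on }\partial G\},\qquad \cV_0(G)=H^1(G).
\]
On a polygon, the fields that vanish near the vertices are dense in $\cV_p(G)$. To see this, replace $T$ by $T\min(1,k/|T|)$, and then multiply by logarithmic cutoffs, using that points have zero capacity.

For $\gamma\ge0$ and $c\in\bR^2$, put $\mathsf B=\sum_i(\nabla b^\top)_{(i)}$ and
\begin{equation}\label{eq:form}
q(T,Z)=\frac12\int_G\nabla T\cdot\nabla Z+\frac\gamma2\int_{\partial G}\kappa\langle T,Z\rangle\,d\sigma-\int_G\big\langle((b+c)\cdot\nabla)T+\mathsf BT,\,Z\big\rangle .
\end{equation}
For $\lambda$ large, independently of $G$, we have $q(T,T)+\lambda\|T\|^2\ge\frac14\|T\|_{H^1}^2$. So $q$, with domain $\cV_p(G)$, generates a strongly continuous semigroup $Q_t^{p,\gamma,c}$ on $L^2(G;E_p)$.

We test against exponential martingales. Let $t=s_1+\dots+s_m$, and let $h$ be the step function that takes the values $c_1,\dots,c_m$ on consecutive intervals of lengths $s_1,\dots,s_m$. Put $\cE(h)=\exp(\int_0^th\cdot dW-\frac12\int_0^t|h|^2)$. These variables are total among the square integrable functions of $W|_{[0,t]}$.

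\begin{proposition}\label{prop:FK}
For each $t>0$ there is a bounded random matrix $\Pi_t(x)$, defined for a.e.\ $x\in G$, such that $J_t=e^{-\cK_t}\Pi_t$ and, for all $p,\gamma,h$ and all bounded $F:G\to E_p$,
\begin{equation}\label{eq:FK}
\bE\Big[\cE(h)\,e^{-\gamma\cK_t}\,(\Pi_t^\top)^{\otimes p}F(X_t)\Big]=Q_{s_1}^{p,\gamma,c_1}\cdots Q_{s_m}^{p,\gamma,c_m}F\qquad\text{a.e.\ in }G .
\end{equation}
\end{proposition}

The matrix $\Pi$ is the multiplicative functional of Airault \cite{Air76} and Hsu \cite{Hsu02} with the curvature factor removed, and we construct it by their penalization. The formula for $J_t$ is a version of the results of \cite{And09,And11,Bur09}. We include a proof because we need all tensor powers.

\begin{proof}
\emph{Step 1: penalization.} For $k\ge0$, let $M^k$ solve
\begin{equation}\label{eq:Mk}
dM^k_t=\nabla b(X_t)M^k_t\,dt-k\,\nu\nu^\top(X_t)M^k_t\,dL_t,\qquad M_0^k=I .
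\end{equation}
Its operator norm is at most $e^{Ct}$. For $\mathbf k=(k_1,\dots,k_p)$, put $\mathsf R=\gamma\kappa+\sum_ik_i(\nu\nu^\top)_{(i)}$. Let $q^{\mathbf k}$ be the form \eqref{eq:form} on all of $H^1(G;E_p)$, with $\mathsf R$ in place of $\gamma\kappa$, and let $Q^{\mathbf k}$ be its semigroup. We claim that, when $X$ has drift $b+c$,
\begin{equation}\label{eq:FKk}
Q_t^{\mathbf k}F=\bE\big[e^{-\gamma\cK_t}(M_t^{k_1}\otimes\dots\otimes M_t^{k_p})^\top F(X_t)\big].
\end{equation}

We use the following form of Fukushima's decomposition; see \cite{BH90} and \cite[Chapter 5]{FOT11}. Let $u\in H^1(G)$ be quasi-continuous. Suppose that $\frac12\int_G\nabla u\cdot\nabla\phi=\int_Gg\phi+\frac12\int_{\partial G}r\phi\,d\sigma$ for all $\phi\in H^1(G)$, with $g$ and $r$ square integrable. Then reflected Brownian motion satisfies $du(X)=\nabla u(X)\cdot dW-g(X)\,dt-r(X)\,dL$ for a.e.\ starting point.

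Let $\lambda$ be large, and let $T$ solve $\lambda\langle T,Z\rangle_{L^2}+q^{\mathbf k}(T,Z)=\langle F,Z\rangle_{L^2}$ for all $Z$. Apply the decomposition to the components of $T$, and add the drift by Girsanov's theorem:
\[
dT(X)=\nabla T(X)\,dW+(\lambda T-F-\mathsf BT)(X)\,dt+(\mathsf RT)(X)\,dL .
\]
With $\mathsf M_t=e^{-\lambda t-\gamma\cK_t}M_t^{k_1}\otimes\dots\otimes M_t^{k_p}$, the product rule gives
\[
d\big(\mathsf M^\top T(X)\big)=\mathsf M^\top\nabla T(X)\,dW-\mathsf M^\top F(X)\,dt .
\]
Lebesgue measure is invariant for reflected Brownian motion, and the Girsanov density has $L^2$ norm at most $e^{Ct}$. Hence, for a.e.\ starting point, the stochastic integral is a martingale and $\bE|\mathsf M_t^\top T(X_t)|\to0$ along the integers. So $T=\bE\int_0^\infty\mathsf M_t^\top F(X_t)\,dt$. Uniqueness of Laplace transforms gives \eqref{eq:FKk} for continuous $F$, and then for bounded $F$.

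\emph{Step 2: removing the penalization.} Let $\min_ik_i\to\infty$. The solutions $T$ of Step 1 stay bounded in $H^1$, and $\int_{\partial G}\langle\mathsf RT,T\rangle\,d\sigma$ stays bounded. Any weak limit therefore lies in $\cV_p(G)$. It solves the resolvent equation of $q$, since the penalization vanishes against test fields in $\cV_p(G)$. By Rellich's theorem the resolvents converge strongly in $L^2$. The Trotter--Kato theorem gives $Q_t^{\mathbf k}\to Q_t^{p,\gamma,c}$ strongly.

Take $p=2$, $\gamma=0$, $c=0$ and $F=e_1\otimes e_1+e_2\otimes e_2$, where $e_1,e_2$ is the standard basis. By \eqref{eq:FKk}, $\int_G\bE\langle M^k_t,M^l_t\rangle\,dx$ has a limit as $k,l\to\infty$. So $M_t^k$ is Cauchy in $L^2(dx\otimes\bP)$, and we call its limit $\Pi_t$. Formula \eqref{eq:FKk}, the Markov property and Girsanov's theorem give \eqref{eq:FK} with $M_t^k$ and $Q^{(k,\dots,k)}$ in place of $\Pi_t$ and $Q$. Let $k\to\infty$.

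\emph{Step 3: identification.} Let $g\in H^1(G)$, and let $u$ be the solution of the Neumann problem $\lambda u-\frac12\Delta u-(b+c)\cdot\nabla u=g$. Since $G$ is convex, $u\in H^2(G)$ \cite[Theorem 3.2.1.3]{Gri85}, so $\nabla u\in\cV_1(G)$. Away from the vertices, $u$ is $H^3$ up to the boundary. Differentiating $\nabla u\cdot\nu=0$ along the boundary gives $\nabla^2u[\tau,\nu]=\kappa\,\nabla u\cdot\tau$.

Now differentiate the equation, test it against $Z\in\cV_1(G)$ vanishing near the vertices, and integrate by parts. The result is
\[
\lambda\langle\nabla u,Z\rangle_{L^2}+q(\nabla u,Z)=\langle\nabla g,Z\rangle_{L^2}\qquad\text{with }p=\gamma=1 .
\]
By density this holds for all $Z\in\cV_1(G)$. Thus $\nabla$ intertwines the two resolvents. Euler's formula for semigroups then gives $\nabla Q^{0,0,c}_tg=Q_t^{1,1,c}\nabla g$.

Apply this $m$ times to a linear function $g$, and use \eqref{eq:FK} with $p=0$ and $p=1$. We obtain $\nabla\bE[\cE(h)X_t]=\bE[\cE(h)e^{-\cK_t}\Pi_t]$. By \eqref{eq:lip} the left side equals $\bE[\cE(h)J_t]$. Since the $\cE(h)$ are total, $J_t=e^{-\cK_t}\Pi_t$.
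\end{proof}

\subsection{The limit of the tensor energies}

Let $G_n\to G$ be as in Theorem \ref{thm:paradox}, and fix $p\ge1$. Fields and their gradients are extended by zero outside their domains. For $T\in\cV_p(G_n)$ and $T\in\cV_p(G)$ respectively, put
\[
\cA_n(T)=\int_{G_n}|\nabla T|^2,\qquad \cA(T)=\int_G|\nabla T|^2+\sqrt p\int_{\partial G}\kappa|T|^2\,d\sigma .
\]

\begin{proposition}\label{prop:mosco}
\begin{enumerate}[(i)]
\item Let $T_n\in\cV_p(G_n)$ be bounded in $H^1(G_n)$. Then $(T_n)$ is relatively compact in $L^2(\bR^2)$. If $T_n\to T$ along a subsequence, then $T\in\cV_p(G)$ and $\liminf\cA_n(T_n)\ge\cA(T)$ along it.
\item Every $T\in\cV_p(G)$ is the limit in $L^2(\bR^2)$ of fields $T_n\in\cV_p(G_n)$ with $\cA_n(T_n)\to\cA(T)$.
\end{enumerate}
\end{proposition}

We transplant both problems to the unit disc $\bB\subset\bC$, where the Dirichlet integral is unchanged. We then rotate the fields so that they all satisfy the same boundary condition.

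\subsubsection*{The conformal maps}

Assume $0\in G$. Let $f:\bB\to G$ and $f_n:\bB\to G_n$ be the Riemann maps that fix $0$ and have positive derivative there. The following facts are classical \cite[Chapters 1 and 3]{Pom92}. The map $f$ is smooth up to the boundary with $f'\ne0$, and $f_n\to f$ locally uniformly. Moreover,
\begin{equation}\label{eq:SC}
\log\frac{f'(z)}{f'(0)}=-\frac1\pi\int_{\partial\bB}\log(1-z\bar\zeta)\,\mu(d\zeta),
\end{equation}
where $\mu$ has the density $\operatorname{Re}(1+zf''/f')=\kappa(f)|f'|$ on the circle. The same formula holds for $f_n$, with a measure $\mu_n$ whose atoms are the exterior angles of $G_n$, placed at the preimages of the vertices. Both measures have mass $2\pi$. Define the conjugate harmonic functions $a_n,\beta_n$ by
\[
a_n+i\beta_n=\log\frac{f'}{f'(0)}-\log\frac{f_n'}{f_n'(0)}=\frac1\pi\int_{\partial\bB}\log(1-z\bar\zeta)\,(\mu_n-\mu)(d\zeta).
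\]

\begin{lemma}\label{lem:conf}
\begin{enumerate}[(i)]
\item $\eps_n:=\sup_\bB|\beta_n|\to0$. The functions $a_n$ are uniformly bounded above and tend to $0$ locally uniformly. Also $f_n'\to f'$ in $L^4(\bB)$.
\item $|\nabla a_n|=|\nabla\beta_n|\le2\eps_n/(1-|z|)$, and $\big\||\nabla a_n|\,Z\big\|\le4\eps_n\|\nabla Z\|$ for $Z\in H_0^1(\bB)$.
\item If $g\in H^1(\bB)$ vanishes near the atoms of $\mu_n$, then $2\int_\bB g\,\nabla g\cdot\nabla a_n=\int_{\partial\bB}g^2\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:SC}, the Fourier coefficients of $\mu_n$ converge to those of $\mu$. Since $\mu$ has no atoms, $\mu_n(I)\to\mu(I)$ uniformly over arcs $I$. The function $\zeta\mapsto\arg(1-z\bar\zeta)$ has total variation at most $2\pi$, so an integration by parts gives $\eps_n\to0$. The upper bound on $a_n$ follows from $|1-z\bar\zeta|\le2$ and the boundedness of the density of $\mu$.

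The harmonic function $e^{-8a_n}\cos(8\beta_n)$ has mean $1$ on every circle around $0$. So $e^{-a_n}$, and with it $f_n'$, is bounded in $L^8(\bB)$ for large $n$. Local uniform convergence then gives convergence in $L^4$.

(ii) Use the interior gradient estimate for the bounded harmonic function $\beta_n$, and then Hardy's inequality $\|Z/(1-|z|)\|\le2\|\nabla Z\|$.

(iii) On the circle, away from the atoms, $\partial_ra_n=\operatorname{Re}(zf''/f'-zf_n''/f_n')=\kappa(f)|f'|$, because the sides of $G_n$ are straight. Apply Green's formula to $g^2$ and $a_n$.
\end{proof}

\subsubsection*{A change of frame}

Let $\tau(z)=izf'(z)/|zf'(z)|$. On the circle this is the tangent to $\partial G$ at $f(z)$. The tangent to $\partial G_n$ at $f_n(z)$ is $e^{-i\beta_n(z)}\tau(z)$.

Let $\Lambda$ be the skew-symmetric operator on $E_p$ such that $\exp(\phi\Lambda)$ rotates every factor by the angle $\phi$. The tensor $\Lambda\tau^{\otimes p}$ is a sum of $p$ orthonormal tensors, so
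\begin{equation}\label{eq:sqrtp}
|\Lambda\tau^{\otimes p}|=\sqrt p .
\end{equation}
To $T\in\cV_p(G_n)$ we associate the field
\[
S=\exp(\beta_n\Lambda)\,(T\circ f_n).
\]
It satisfies the boundary condition of the fixed space $\cW=\{Z\circ f:Z\in\cV_p(G)\}$.

Let $\mathbf e=\chi\,\tau^{\otimes p}$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ for $|z|\ge1/2$. Every $S\in\cW$ decomposes as
\[
S=g\,\mathbf e+S^\perp,\qquad g=\langle S,\mathbf e\rangle\in H^1(\bB),\qquad S^\perp\in H_0^1(\bB;E_p).
\]
Let $\cW_n$ be the space of $S\in\cW$ for which $\|S\|_n^2:=\|S\|_{H^1}^2+\|g\nabla a_n\|^2$ is finite.

\begin{lemma}\label{lem:frame}
For large $n$, the map $T\mapsto S$ is an isomorphism of $\cV_p(G_n)$ onto $\cW_n$, and $\|S\|_n$ is comparable to $\|T\|_{H^1(G_n)}$ uniformly in $n$. Moreover,
\begin{align}
\cA_n(T)&=\|\nabla S\|^2+p\|g\nabla a_n\|^2+O(\eps_n)\|S\|_n^2\label{eq:A}\\
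&=\big\|\nabla S-\sqrt p\,g\,\mathbf e\otimes\nabla a_n\big\|^2+\sqrt p\int_{\partial\bB}g^2\,d\mu+O(\eps_n)\|S\|_n^2 .\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $T$ vanishes near the vertices. By conformal invariance,
\[
\cA_n(T)=\|\nabla S\|^2-2\sum_j\int_\bB\partial_j\beta_n\,\langle\partial_jS,\Lambda S\rangle+\big\||\nabla\beta_n|\,\Lambda S\big\|^2 .
\]
By Lemma \ref{lem:conf}(ii), two kinds of terms cost only $O(\eps_n)\|S\|_{H^1}$ in $L^2$. These are the product of $\nabla\beta_n$ or $\nabla a_n$ with $S^\perp$, and their product with $S$ restricted to $\{|z|\le1/2\}$. In view of \eqref{eq:sqrtp}, the last term above is therefore $p\|g\nabla a_n\|^2+O(\eps_n)\|S\|_n^2$.

For the middle term, $\langle\mathbf e,\Lambda\mathbf e\rangle=0$ gives
\[
\langle\partial_jS,\Lambda S\rangle=\langle\partial_jS,\Lambda S^\perp\rangle+\langle\partial_jS^\perp,g\Lambda\mathbf e\rangle+g^2\langle\partial_j\mathbf e,\Lambda\mathbf e\rangle .
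\]
Each summand contributes $O(\eps_n)\|S\|_{H^1}^2$. For the first this is Lemma \ref{lem:conf}(ii). In the second, integrate by parts. Since $\beta_n$ is harmonic and $S^\perp$ has zero trace, we get $-\sum_j\int\partial_j\beta_n\langle S^\perp,\partial_j(g\Lambda\mathbf e)\rangle$, and the same lemma applies. In the third, move the derivative off $\beta_n$, and use $|\beta_n|\le\eps_n$ and the trace inequality. This proves \eqref{eq:A}.

To obtain \eqref{eq:B}, expand the square in it. The cross term is $-2\sqrt p\int g\,\nabla a_n\cdot\langle\nabla S,\mathbf e\rangle$, and
\[
\langle\nabla S,\mathbf e\rangle=\nabla g-g\langle\mathbf e,\nabla\mathbf e\rangle-\langle S^\perp,\nabla\mathbf e\rangle .
\]
By Lemma \ref{lem:conf}(iii), the summand $\nabla g$ produces $-\sqrt p\int g^2d\mu$. The other two produce errors, since $\langle\mathbf e,\nabla\mathbf e\rangle=0$ for $|z|\ge1/2$. For the same reason, replacing $|\mathbf e|^2$ by $1$ in the remaining term is also an error.

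Finally, $\|T\|_{L^2(G_n)}\le\|S\|_{L^4}\|f_n'\|_{L^4}\le C\|S\|_{H^1}$. Conversely, $\|S\|\le C\|T\|_{H^1(G_n)}$, by the Poincar\'e inequality on $\bB$ and the convergence of $f_n'$ on $\{|z|\le1/2\}$. With \eqref{eq:A}, this shows that the two norms are comparable. Truncation and logarithmic cutoffs show that the fields vanishing near the atoms of $\mu_n$ are dense in $\cW_n$, just as their counterparts are dense in $\cV_p(G_n)$. All assertions extend by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mosco}]
Let $S_n$ correspond to $T_n$, and suppose that $S_n\to S$ in $L^4(\bB)$. Then $T_n\to T:=S\circ f^{-1}$ in $L^2(\bR^2)$. Indeed, a change of variables and Lemma \ref{lem:conf}(i) show that the norms converge, and so do the integrals against continuous functions. Note also that $\cA(T)=\|\nabla S\|^2+\sqrt p\int g^2d\mu$ for $S\in\cW$.

(i) By Lemma \ref{lem:frame}, $\|S_n\|_n$ is bounded. Along a subsequence, $S_n\to S\in\cW$ weakly in $H^1$, and strongly in $L^4(\bB)$ and in $L^2(\partial\bB)$. The functions $g_n\nabla a_n$ are bounded in $L^2$ and tend to zero in $L^2_{\rm loc}(\bB)$, so they tend to zero weakly. The inequality now follows from \eqref{eq:B} and the weak lower semicontinuity of the norm.

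(ii) Let $S=T\circ f$ and $S_n=e^{\sqrt p\,a_n}S$. Near an atom $\zeta$ of $\mu_n$, the function $e^{\sqrt p\,a_n}|\nabla a_n|$ is $O(|z-\zeta|^{\delta-1})$ for some $\delta>0$. It therefore lies in $L^r$ for some $r>2$, and so $S_n\in\cW_n$. By Lemma \ref{lem:conf}(i) and (ii), $S_n\to S$ in $L^4$, and
\[
\nabla S_n-\sqrt p\,g_n\mathbf e\otimes\nabla a_n=e^{\sqrt p\,a_n}\big(\nabla S+\sqrt p\,S^\perp\otimes\nabla a_n\big)\ \longrightarrow\ \nabla S\quad\text{in }L^2 .
\]
Since $\int g_n^2\,d\mu$ is bounded, comparing \eqref{eq:A} with \eqref{eq:B} shows that $\|S_n\|_n$ is bounded. Hence $S_n\to S$ weakly in $H^1$, and the traces converge in $L^2(\partial\bB)$. Then \eqref{eq:B} gives $\cA_n(T_n)\to\cA(T)$.
\end{proof}

\subsection{Proof of the limit theorem}

\subsubsection*{Convergence of the semigroups}

Fix $p$ and $c$. Let $Q^n$ be the semigroup of \eqref{eq:form} on $G_n$, where $\gamma$ plays no role. Let $F\in L^2(\bR^2;E_p)$, and let $T_n$ solve the resolvent equation of $Q^n$ with datum $F$ and a large parameter $\lambda$. The $T_n$ are bounded in $H^1(G_n)$. Along a subsequence, $T_n\to T\in\cV_p(G)$ in $L^2$ and $\nabla T_n\to\nabla T$ weakly.

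Given $Z\in\cV_p(G)$, choose $Z_n$ by Proposition \ref{prop:mosco}(ii). Apply part (i) to $Z_n+\eps T_n$, and let $\eps\to0$ from both sides. This shows that the associated bilinear forms satisfy $\cA_n(T_n,Z_n)\to\cA(T,Z)$. The lower order terms in \eqref{eq:form} also converge, because $Z_n\to Z$ strongly. So $T$ solves the resolvent equation on $G$ with $\gamma=\sqrt p$, and the whole sequence converges.

Extend each semigroup to $L^2(\bR^2;E_p)$ by letting it act as the identity outside its domain. The Trotter--Kato theorem gives
\begin{equation}\label{eq:TK}
Q^n_s\to Q_s^{p,\sqrt p,c}\qquad\text{strongly, for every }s\ge0 .
\end{equation}

\subsubsection*{Stable convergence}

On a polygon, the Jacobian equals $\Pi_t$. Apply \eqref{eq:FK} to constant tensors $F$, and use \eqref{eq:TK} and the totality of the $\cE(h)$. For every $t>0$ and $p\ge1$ we obtain
\begin{equation}\label{eq:weak}
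J_t^n(y)^{\otimes p}\ \longrightarrow\ e^{-\sqrt p\,\cK_t}\,\Pi_t(y)^{\otimes p}=e^{(p-\sqrt p)\cK_t}J_t(y)^{\otimes p}\qquad\text{weakly in }L^2(dy\otimes\bP).
\end{equation}

We now pass to the fixed starting point $x$. Let $G'$ be a disc around $x$ with closure in $G$. Let $A_\delta$ be the event that $\xi(x)$ stays in $G'$ during $[0,\delta]$. On $A_\delta$ we have $\cK_\delta=0$, and \eqref{eq:split} holds in $G$ and, for large $n$, in $G_n$. In particular, $e^{\cK_t}J_t(x)$ is bounded.

Let $\zeta_1$ be a bounded function of $W|_{[0,\delta]}$, and let $\zeta_2$ be a bounded function of the later increments. Then
\[
\bE\big[\1_{A_\delta}\zeta_1\zeta_2\,J_t^n(x)^{\otimes p}\big]=\int_{G'}\bE\big[\zeta_2\,\nabla X^n_{\delta,t}(y)^{\otimes p}\big]\;\bE\big[\1_{A_\delta}\zeta_1\,\nabla\xi_\delta(x)^{\otimes p};\ \xi_\delta(x)\in dy\big].
\]
The last factor has a bounded density and does not depend on $n$, so \eqref{eq:weak} applies. Products $\zeta_1\zeta_2$ are total, and $\bP(A_\delta)\to1$ as $\delta\to0$. Hence, for every bounded $W$-measurable $\zeta$,
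\[
\bE\big[\zeta\,J_t^n(x)^{\otimes p}\big]\to\bE\big[\zeta\,e^{(p-\sqrt p)\cK_t}J_t(x)^{\otimes p}\big]=\bE\big[\zeta\,\hat J_t^{\otimes p}\big].
\]
The entries of these tensor powers are all the monomials in the entries of the matrices. The matrices $J^n_t$ and $\hat J_t$ are uniformly bounded, so stable convergence follows from the Weierstrass approximation theorem.

\subsubsection*{Proof of \eqref{eq:nontrivial}}

Choose $y_0\in\partial G$ with $\kappa(y_0)>0$, and put $v=\tau(y_0)$. Let $\eps$ be small, and start $X$ at a point $y\in G$ with $|y-y_0|<\eps$. It\^o's formula for a smooth function with normal derivative $1$, together with \eqref{eq:lip}, gives $\bE L_\eps\le C\sqrt\eps$.

Let $Y$ be a smooth vector field equal to $\tau$ on $\partial G$, and apply It\^o's formula to $\langle Y(X),M^kv\rangle$. The penalization in \eqref{eq:Mk} drops out, because $Y\cdot\nu=0$. Hence, uniformly in $k$,
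\[
\bE\big|\langle Y(X_\eps),M^k_\eps v\rangle-1\big|\le C\sqrt\eps .
\]
It follows that $\bP(J_\eps(y)=0)\le C\sqrt\eps$ for a.e.\ such $y$.

If $L_\eps=0$, then $W\cdot\nu(y_0)\ge-C\eps$ throughout $[0,\eps]$, since $G$ lies on one side of its tangent at $y_0$. This has probability $O(\sqrt\eps)$. By \eqref{eq:lip}, with probability $1-O(\eps)$ the path meets $\partial G$ during $[0,\eps]$ only where $\kappa>0$. So, for small $\eps<t$, we have $\bP(\cK_\eps>0,\,J_\eps(y)\ne0)>0$ for $y$ in a set of positive Lebesgue measure.

With positive probability, $\xi(x)$ stays in $G$ until time $t-\eps$ and ends in that set. Since $\nabla\xi_{t-\eps}(x)$ is invertible, \eqref{eq:split} gives \eqref{eq:nontrivial}. This completes the proof of Theorem \ref{thm:paradox}. \qed

\section{Application to the optimal order of differentiability}\label{sec:app}

\subsection{Reflected diffusions}

\begin{proposition}\label{prop:interval}
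Let $d=1$ and let $G$ be a bounded interval. The solution of \eqref{eq:RSDE} satisfies $X_t(x)\notin\bD^{3/2,2}$ for all $x\in G$ and $t>0$.
\end{proposition}

\begin{proof}
We may assume $X_t\in\bD^{1,2}$. Let $A_s$ be the event that $X$ avoids $\partial G$ during $[s,t]$. As on the half-line \cite{LNS89},
\[
D_sX_t=\1_{A_s}\exp\int_s^tb'(X_r)\,dr .
\]
Indeed, a perturbation of $dW$ supported after the last contact time evolves by the linearized equation. A perturbation supported before that time, and directed towards the endpoint then touched, is erased at the contact, by the comparison principle. The formula follows from (M3).

Thus $D_sX_t$ is either zero or bounded below by a positive constant. For $s\in[t/3,2t/3]$, $\bP(A_s)$ is bounded away from $0$ and $1$. Borell's theorem \cite{Bor85} states that half-spaces minimize $\bP(W\in A,\,W'\notin A)$ among sets of given probability. For these $s$, and $\theta\le1$, this probability is therefore at least $c\sqrt\theta$ when $A=A_s$. Hence $\omega_{X_t}(\theta)\ge c\sqrt\theta$. If $X_t$ were in $\bD^{3/2,2}$, then \eqref{eq:omega} and dominated convergence would give $\omega_{X_t}(\theta)=o(\sqrt\theta)$.
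\end{proof}

\begin{proposition}\label{prop:blowup}
Let $G_n\to G$ be as in Theorem \ref{thm:paradox}. If $x_n\to x\in G$ and $t_n\to t>0$, then $\cN_w(X^n_{t_n}(x_n))\to\infty$ for every weight $w$.
\end{proposition}

\begin{proof}
Suppose that the sequence is bounded along a subsequence. Take $W$ two-sided, and put $r=t/2$ and $\delta_n=t_n-r$. The variables
\[
F_n=X^n_{-\delta_n,r}(x_n),\qquad F=X_{-r,r}(x)
\]
are time shifts of the original ones, so they have the same $\cN_w$. By Lemma \ref{lem:approx}(i) and \eqref{eq:lip}, $F_n\to F$ in $L^2$. By (M2), $F_n\to F$ in $\bD^{1,2}$.

Let $G'$ be a disc around $x$ with closure in $G$. Consider the unreflected solution started from $x_n$ at time $-\delta_n$. Let $A_n$ be the event that it stays in $G'$ until time $0$, and let $z_n$ be its position at that time. Define $A$ and $z$ in the same way from $(x,-r)$. The law of $z_n$ on $A_n$ is the killed transition density $\rho_{\delta_n}(x_n,\cdot)$. It converges boundedly to $\rho_r(x,\cdot)$, which is positive on $G'$. Since $\liminf\1_{A_n}\ge\1_A$ and $\bP(A_n)\to\bP(A)$, we have $\1_{A_n}\to\1_A$ in probability.

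Let $\dot h_i=\1_{[-\eta,0]}\,e_i$ for $i=1,2$, and let $\Gamma_n$ and $\Gamma$ be the matrices with columns $D_{h_i}z_n$ and $D_{h_i}z$. If $\eta$ is small they are invertible, and $\Gamma_n\to\Gamma$ almost surely. By (M3) and the argument of Lemma \ref{lem:split},
\[
(D_{h_1}F_n,\,D_{h_2}F_n)=J^n_r(z_n)\,\Gamma_n\qquad\text{on }A_n ,
\]
and likewise for $F$ on $A$. Hence $\1_{A_n}J_r^n(z_n)\to\1_AJ_r(z)$ in probability. These variables are uniformly bounded, and the flows on $[0,r]$ are independent of the past. Therefore
\[
\int_{G'}\rho_{\delta_n}(x_n,y)\,\bE|J_r^n(y)|^2\,dy\ \longrightarrow\ \int_{G'}\rho_r(x,y)\,\bE|J_r(y)|^2\,dy .
\]
By \eqref{eq:second} and dominated convergence, the left side has a strictly larger limit. This is a contradiction.
\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We treat (i) and (ii) together, taking $w_k=\sqrt k$ when $d=1$. Let $K_N=\{|x|\le N\}\times[1/N,N]$, and put
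\[
\cO_N=\{U\in\cU_d:\ \cN_w(X^U_t(x))>N\text{ for all }(x,t)\in K_N\}.
\]
It suffices to show that each $\cO_N$ is open and dense.

Let $U_j\to U$ and $(x_j,t_j)\to(x,t)$. Monotonicity gives
\[
|X_s^{U_j}(x_j)-X_s^U(x)|\le|x_j-x|+\int_0^s|\nabla U_j-\nabla U|(X_r^U(x))\,dr .
\]
So $X^{U_j}_{t_j}(x_j)\to X_t^U(x)$ almost surely. These variables are bounded in $L^2$, so the convergence is also weak in $L^2$. By (M1) and the compactness of $K_N$, the complement of $\cO_N$ is closed.

For density, fix $U\in\cU_d$ and $R>N$. There is a polytope $G$ containing $\{|x|\le R+1\}$ such that the diffusion reflected in $G$, with drift $-\nabla U$, satisfies $\cN_w(X_t(x))>N$ on $K_N$. For $d=1$ this is Proposition \ref{prop:interval}. For $d=2$, take a polygon close to a large disc, and use Proposition \ref{prop:blowup} and compactness.

Let $V_n$ be associated with $G$ as in Lemma \ref{lem:approx}(ii). That lemma, (M1) and compactness show that $U+V_n\in\cO_N$ for large $n$. The functions $V_n$ are convex and entire. They tend to zero, with all their derivatives, uniformly on $\{z\in\bC^d:|z|\le R\}$. As $R$ is arbitrary, every neighbourhood of $U$ meets $\cO_N$.

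For $d\ge3$, take a planar example $U$ and the potential $U(x_1,x_2)+x_3^2+\dots+x_d^2$. The first two coordinates solve the planar equation.

For (iii), let $\cO_N$ be the set of domains $G$ such that $\cN_w(X_t(x))>N$ whenever $\dist(x,G^c)\ge1/N$ and $t\in[1/N,N]$. It is open by Lemma \ref{lem:approx}(i) and (M1). By Proposition \ref{prop:blowup}, it contains all polygons close enough to any given smooth convex domain. Smooth domains are dense, and hence so is $\cO_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Apply Theorem \ref{thm:generic}(ii) with $w_k=\log(k+1)$. Let $F=X^U_t(x)$, so that $\|DF\|_H\le\sqrt{dt}$, and let $\mathsf T_\theta$ be the Ornstein--Uhlenbeck semigroup.

Suppose that $F\in\bD^{\alpha,p}$ with $1<\alpha<2$ and $1<p<\infty$. Then $DF\in\bD^{\alpha-1,p}(H)$, and so $\|DF-\mathsf T_\theta DF\|_{L^p}\le C\theta^{(\alpha-1)/2}$. If instead $F\in\bD^{2,1}$, differentiating along the rotation from $W$ to $W'$ gives $\|DF-\mathsf T_\theta DF\|_{L^1}\le C\sqrt\theta$. In either case, since $DF$ is bounded, there is $a>0$ with
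\[
\sum_kk\big(1-e^{-(k-1)\theta}\big)^2\|\pi_kF\|^2=\bE\|DF-\mathsf T_\theta DF\|_H^2\le C\theta^a .
\]
Then $\sum_{k>n}k\|\pi_kF\|^2\le Cn^{-a}$, and so $\cN_w(F)<\infty$. This is a contradiction. The remaining spaces $\bD^{\alpha,p}$ are contained in those just excluded.
\end{proof}

\appendix
\section{Proof of the approximation lemma}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Write $X^n=X^n(x_n)$ and $X=X(x)$, and work on a bounded time interval.

(i) For large $n$, all the domains contain a common ball $B(z,r)$ and lie in a common bounded set. On their boundaries $\langle y-z,\nu(y)\rangle\le-r$, so It\^o's formula for $|\cdot-z|^2$ bounds $\bE L^n_t$ and $\bE L_t$ uniformly. Let $\delta_n$ be the Hausdorff distance between $G_n$ and $G$. Convexity gives
\[
\tfrac12\,d|X^n-X|^2\le C|X^n-X|^2\,dt+\delta_n\,(dL^n+dL).
\]
Gr\"onwall's inequality and the continuity of $X$ finish the proof.

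(ii) Fix the path $W$. By convexity of $U$, $V_n$ and $G$,
\begin{equation}\label{eq:pen}
\tfrac12|X^n_t-X_t|^2+\int_0^tV_n(X^n)\,ds\le\tfrac12|x_n-x|^2+\int_0^tV_n(X)\,ds+\int_0^t\dist(X^n,G)\,dL .
\end{equation}
The $V_n$ are uniformly bounded on $\overline G$, and $\dist(X^n,G)\le1+|X^n-X|^2$. Gr\"onwall's inequality therefore bounds $\int_0^tV_n(X^n)\,ds$ uniformly in $n$. Outside $G$ we have $V_n\ge e^{cn\dist(\cdot,G)}$. So, for each $\eta>0$, the set of times at which $\dist(X^n,G)>\eta$ has Lebesgue measure tending to zero.

We upgrade this to uniform convergence. Choose a compact set $K\subset G$ that contains the points $x_n$ for large $n$ and is $\eta$-dense in $\overline G$. Let $K'\subset G$ be a compact neighbourhood of $K$. On $K'$ we have $|\nabla(U+V_n)|\le C$, uniformly in $n$. Choose $\delta\le\eta/C$ so small that $y+W_r-W_s\in K'$ whenever $y\in K$ and $|r-s|\le\delta$.

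For large $n$, every $t$ admits $s\in[(t-\delta)_+,t]$ and $y\in K$ with $|X^n_s-y|\le2\eta$. By monotonicity of the drift, the distance between $X^n_r$ and $y+W_r-W_s$ grows at rate at most $C$ on $[s,t]$. Hence $\dist(X^n_t,G)\le3\eta$. Thus the last term of \eqref{eq:pen} tends to zero. So does $\int_0^tV_n(X)\,ds$, almost surely, because $X$ spends no time on $\partial G$. This proves that $X^n\to X$ locally uniformly, almost surely.

Finally, $\nabla(U+V_n)(x_n)$ is bounded. Monotonicity and It\^o's formula then bound $\bE|X^n_t-x_n|^2$ uniformly, which gives weak convergence in $L^2$.
\end{proof}

\end{document}
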